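\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,microtype,hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpO}{\mathrm{Sp}^{O}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ggl}[1]{\Sp_{#1\text{-}\gl}}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\SMC}{\mathrm{SMC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Span}{\mathrm{Span}}
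\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{Global Picard Spectra from Cell Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\"utzst\"uck's theorem that ultra-commutative
equivariant and global ring spectra have equivariant and global Picard
spectra. Restrictions and norms of modules are organized into a Mackey functor
at the point-set level, and stable equivalences are inverted at the very end.
This requires the homotopy invariance of norms on cell modules, which we deduce
from the fact that norms preserve homotopies and the maps
$F_V\wedge S^V\to\mathbb S$. No theory of normed algebras is used.
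\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Picard Spectra}

The invertible objects of a symmetric monoidal category\footnote{`Category'
means $\infty$-category, and ordinary categories are called $1$-categories.
Groups are finite, and topological spaces are compactly generated weak
Hausdorff.} $\cC$ form a grouplike $\mathbb E_\infty$-monoid, and hence a
connective spectrum $\pic(\cC)$. An equivariant ring spectrum has one module
category for each subgroup, and so it has a whole family of Picard spectra.
Schwede asked in \cite[Remark 5.1.18]{Sch} whether, for an ultra-commutative
global ring spectrum, such a family consists of the fixed points of a single
global spectrum.

Write $\Sp_G$ and $\Sp_\gl$ for the categories of genuine $G$-spectra and of
global spectra for finite groups. Let $\UCom_G$ be the localization of the
$1$-category of commutative orthogonal $G$-ring spectra at the stable
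equivalences. Let $\UCom_\gl$ be the localization of the $1$-category of
commutative orthogonal ring spectra at the global equivalences, i.e.\ the maps
that are stable equivalences for the trivial action of every finite group.
Trivial actions define the functors $\res_G$ from global to $G$-equivariant
objects. P\"utzst\"uck answered Schwede's question as follows
\cite[Theorem A]{Put}.

\begin{introthm}[Section \ref{sec:pic}]\label{thm:A}
~\begin{enumerate}
\item For each finite group $G$ there is a functor
$\pic_G\colon\UCom_G\to\Sp_G$ with
\[
  \pic_G(R)^H\simeq\pic\bigl(\Mod_{\res^G_HR}(\Sp_H)\bigr)
\]
for all $H\le G$, and there are natural equivalences
$\res^G_H\pic_G\simeq\pic_H\res^G_H$.
\item There is a functor $\pic_\eq\colon\UCom_\gl\to\Sp_\gl$ with
\[
  \pic_\eq(R)^G\simeq\pic\bigl(\Mod_{\res_GR}(\Sp_G)\bigr)
\]
for all finite $G$, and there are natural equivalences
$\res_G\pic_\eq\simeq\pic_G\res_G$.
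\end{enumerate}
\end{introthm}

Since equivariant and global spectra are spectral Mackey functors, the problem
is to make the module categories into a functor on spans. The proof in
\cite{Put} begins by inverting the equivalences of spectra. It then shows that
$R$ defines a normed algebra in the resulting normed category, and develops a
coherent theory of modules over normed algebras. The purpose of this article
is to show that these steps can be omitted if one forms modules first and
inverts equivalences afterwards.

\subsection*{Cell Modules}

Strict modules over a strictly commutative ring spectrum form a symmetric
monoidal $1$-category, and indexed tensor products turn any such $1$-category
into a functor on spans. This supplies all the coherence we need. What is left
is to verify a property.

\begin{introthm}[Lemma \ref{lem:product} and Theorem \ref{thm:invariance}]
\label{thm:B}
For modules over arbitrary commutative orthogonal ring spectra with finite
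group actions, restriction along any homomorphism, indexed smash products over
the ring, and extension of scalars preserve cell modules and the stable
equivalences between them.
\end{introthm}

One argument treats all of these functors. On finite subcomplexes, a stable
equivalence of cell modules has a homotopy inverse up to the map
$\lambda_V\colon F_V\wedge S^V\to\mathbb S$, for a large representation $V$.
Each of our functors preserves homotopies and turns $\lambda_V$ into some
$\lambda_W$, so it preserves such inverses. In particular we need no
cofibrancy hypothesis on the ring, and we do not assume the homotopy invariance
of the Hill--Hopkins--Ravenel norm.

\subsection*{Outline}

Section \ref{sec:rec} states the results we quote: standard facts on orthogonal
spectra and on localizations, and the Mackey functor description of $G$-global
spectra, on which \cite{Put} also relies. Section \ref{sec:borel} sets up
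indexed tensor products. We prove Theorem \ref{thm:B} in Section
\ref{sec:cell}, pass to localizations in Section \ref{sec:mod}, and deduce
Theorem \ref{thm:A} in Section \ref{sec:pic}.

\subsection*{Relation to other work}

Theorem \ref{thm:A}, and the plan of applying $\pic$ to a Mackey functor of
module categories, are due to P\"utzst\"uck. His is the only earlier proof we
know of. We use no result of \cite{Put}, and we do not recover its general
theorems on normed algebras and their modules, which build on \cite{BaH}. The
use of norms of modules as transfers on Picard groups goes back to
\cite[Remark 5.1.18]{Sch}. Kong, May and Zou \cite{KMZ} define Picard
$G$-spectra by an operadic machine, but leave the identification of their
fixed points open.

Section \ref{sec:borel} is a presentation of the monoidal Borel construction
of \cite{BGS,Hil,EH,Put}. The link between spans and free symmetric monoidal
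groupoids used there appears in \cite{Len22}. Borel constructions of point-set
models are localized in \cite{CHLL,Put}, and the device of deducing an
equivariant statement from a $G$-global one is used in \cite{Len25}.

Statements like Theorem \ref{thm:B} are known. Hill, Hopkins and Ravenel prove
the homotopy invariance of indexed smash products by analyzing indexed products
of acyclic cofibrations \cite[Appendix B]{HHR}, and Blumberg and Hill treat
relative norms \cite[Theorem 4.27]{BH}. The description of stable maps in
Lemma \ref{lem:stable-maps} is classical, and for spectra it can be found in
\cite[Appendix B]{HHR}. Our contribution is the direct passage from that
description to Theorem \ref{thm:B}, and the resulting proof of Theorem
\ref{thm:A}.

\section{Recollections on Equivariant and Global Spectra}\label{sec:rec}

\subsection{Orthogonal Spectra}

Let $\SpO$ be the $1$-category of orthogonal spectra, and put $I=[0,1]$. For an
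inner product space $V$, let $F_V$ be the free spectrum on $S^0$ in level $V$.
We write
\[
  \lambda_V\colon T_V\coloneqq F_V\wedge S^V\longrightarrow\mathbb S
\]
for the map adjoint to the identity of $S^V$. The assignments $V\mapsto F_V$
and $V\mapsto(T_V,\lambda_V)$ are functorial in isometric isomorphisms, and
they are symmetric monoidal with respect to $\oplus$ and $\wedge$. The right
adjoint of $-\wedge T_V$ is $\Omega^V\sh^V$, where
$(\sh^VN)(W)=N(W\oplus V)$.

An orthogonal $G$-spectrum is a functor $BG\to\SpO$. A \emph{stable
equivalence} is a map inducing isomorphisms on $\pi_k^H$ for all
$k\in\mathbb Z$ and $H\le G$. We use the following facts.

\begin{enumerate}[(O1)]
\item The stable equivalences belong to a stable, topological, symmetric
monoidal model structure on orthogonal $G$-spectra. Its fibrant objects are the
$G$-$\Omega$-spectra, and its cofibrations are generated by the maps
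\[
  G_+\wedge_H\bigl(F_V\wedge(\partial I^n\to I^n)_+\bigr),
\]
where $H\le G$ and $V$ is an $H$-representation. Smashing with a cofibrant
spectrum preserves stable equivalences. For a commutative $G$-ring spectrum
$R$, the model structure transfers along the forgetful functor to a symmetric
monoidal model structure on $R$-modules. See \cite[Section 1.2]{DHLPS},
\cite[Section 2.10]{BDS} and \cite[Theorem 4.1]{SS}.

\item For a $G$-representation $V$ and any orthogonal $G$-spectrum $N$, the map
$N\wedge\lambda_V\colon N\wedge T_V\to N$ and its adjoint
$N\to\Omega^V\sh^VN$ are stable equivalences. For the adjoint see
\cite[Proposition 3.1.25]{Sch}. For $\lambda_V$ itself see
\cite[III.4.5]{MM}; as $T_V$ is cofibrant, the case of general $N$ follows from
(O1) by replacing $N$ cofibrantly.
\end{enumerate}

We also use these notions for a finite groupoid $X$ in place of $BG$. Thus
$X$-spectra and $X$-representations are functors on $X$, and stable
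equivalences are tested at each $x\in X$ with respect to the automorphism group
of $x$. Facts (O1) and (O2) carry over by choosing a skeleton of $X$.

\subsection{Localizations}

We need two general statements.

\begin{enumerate}[(L1)]
\item Localization $(\cC,W)\mapsto\cC[W^{-1}]$ is a functor from marked
categories to categories, and it preserves finite products
\cite[4.1.7.2]{HA}.

\item Let $\cC$ be a symmetric monoidal model category, and give
$\cC[W^{-1}]$ the symmetric monoidal structure obtained by localizing the
cofibrant objects. Then $\cC\to\cC[W^{-1}]$ is lax symmetric monoidal, and
every lax symmetric monoidal functor out of $\cC$ that inverts $W$ factors
uniquely through it \cite[Theorem A.7]{NS}.
\end{enumerate}

By (L2), a commutative orthogonal $G$-ring spectrum $R$ defines a commutative
algebra in $\Sp_G$. This is the algebra appearing in $\Mod_R(\Sp_G)$.

\subsection{Span Categories}

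For a finite groupoid $B$, let $\Span_B$ be the $(2,1)$-category whose objects
are finite groupoids over $B$, and whose morphisms are spans
\begin{equation}\label{eq:span}
  X\xleftarrow{\ f\ }Z\xrightarrow{\ p\ }Y
\end{equation}
over $B$ with $p$ faithful. Slices, pullbacks and fibers are formed in the
$(2,1)$-category of groupoids, and all structure maps to $B$ are called $q$. Up
to equivalence $p$ is a finite covering, so we treat its fibers $Z_y$ as finite
sets. The category $\Span_B$ is semiadditive, and both sums of objects and sums
of spans are given by disjoint union \cite[Proposition 2.2.5]{CHLL}. A functor
$u\colon B'\to B$ induces a sum-preserving functor
$u_!\colon\Span_{B'}\to\Span_B$.

The category $\Ggl G$ of $G$-global spectra \cite{Len20} is obtained from
symmetric spectra with $G$-action by inverting the maps whose restriction along
every homomorphism $K\to G$ is a $K$-stable equivalence. We have
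$\Ggl 1=\Sp_\gl$. Symmetric spectra also model $\Sp_G$
\cite[Section 7]{Hau}, so the identity induces a functor
$i^*\colon\Ggl G\to\Sp_G$. For an inclusion $u\colon H\to G$ and the
projection $t\colon G\to1$, the definitions give
\begin{equation}\label{eq:res}
  \res^G_H\,i^*\simeq i^*u^*
  \qquad\text{and}\qquad
  \res_G\simeq i^*t^*.
\end{equation}
The fixed points of $A\in\Ggl G$ with respect to $\varphi\colon K\to G$ are
$A^\varphi=(i^*\varphi^*A)^K$.

\begin{theorem}[{Cnossen--Lenz--Linskens \cite[Theorem F]{CLL}; see also
\cite[Section 2]{Len25}}]\label{thm:mackey}
There are equivalences
\[
  \Ggl G\simeq\Fun^\times(\Span_{BG},\Sp)
\]
with the categories of functors preserving finite products. Under them,
restriction along a homomorphism $u$ corresponds to precomposition with $u_!$,
and $(-)^\varphi$ corresponds to evaluation at $\varphi\colon BK\to BG$.
\end{theorem}

\section{The Borel Construction}\label{sec:borel}

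Let $\SMC$ be the $(2,1)$-category of possibly large symmetric monoidal
$1$-categories and strong symmetric monoidal functors. We write
$\Fun^\otimes\colon\SMC^\op\times\SMC\to\SMC$ for the $1$-category of such
functors and all monoidal transformations, with the pointwise tensor product.

\begin{construction}
View each $b\in B$ as the object $b\colon*\to B$ of $\Span_B$. By
semiadditivity, the mapping groupoids of $\Span_B$ are symmetric monoidal,
functorially in both variables. For $\cC\colon B\to\SMC$ we may therefore put
\[
  \cC^\flat(X)\coloneqq
  \lim_{b\in B}\Fun^\otimes\bigl(\map_{\Span_B}(X,b),\,\cC(b)\bigr),
\]
using $B^\op\simeq B$ in the first variable. This defines a functor
$\Fun(B,\SMC)\times\Span_B\to\SMC$.
\end{construction}

\begin{lemma}\label{lem:borel}
~\begin{enumerate}
\item We have $\cC^\flat(X)\simeq\lim_{x\in X}\cC(qx)$. That is, an object of
$\cC^\flat(X)$ is a family of objects $M(x)\in\cC(qx)$, functorial in $x$.
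\item The span \eqref{eq:span} sends $M$ to the family
$y\mapsto\bigotimes_{z\in Z_y}M(fz)$. Here each factor is transported to
$\cC(qy)$ along the given isomorphism $qfz\cong qy$.
\item For $u\colon B'\to B$ there is an equivalence
$\cC^\flat(u_!X)\simeq(u^*\cC)^\flat(X)$, natural in $\cC$ and
$X\in\Span_{B'}$, which is the identity in terms of (1).
\end{enumerate}
\end{lemma}

\begin{proof}
A span from $X$ to $b$ is a finite set with a map to the fiber $X_b$. Under
disjoint union, these form the free symmetric monoidal $1$-category on $X_b$.
Restriction to singletons thus gives
\[
  \cC^\flat(X)\simeq\lim_{b\in B}\Fun(X_b,\cC(b))\simeq\lim_{x\in X}\cC(qx),
\]
which is (1). Composing the singleton $y\in Y_b$ with \eqref{eq:span} yields
the finite set $Z_y\to X_b$. This is the sum of the singletons $fz$, which
proves (2).

As $u_!$ preserves sums, it induces natural symmetric monoidal functors
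$\map(X,b')\to\map(u_!X,ub')$. Restricting the limit along $u$ and precomposing
with these defines the natural map in (3). It takes the singleton on $x$ to the
singleton on $x$, so it is the identity in terms of (1).
\end{proof}

Let $\Com_B$ be the $1$-category of functors from $B$ to commutative orthogonal
ring spectra. Sending a commutative ring spectrum to its $1$-category of
modules, and a ring map to extension of scalars, is a functor to $\SMC$.
Applying the construction above, we obtain
\[
  \Mod^O\colon\Com_B\times\Span_B\longrightarrow\SMC.
\]
By Lemma \ref{lem:borel}, $\Mod^O(R,X)$ is the $1$-category of modules in
$X$-spectra over the ring $R\circ q$, which we again denote by $R$. A ring map
$R\to R'$ and a span \eqref{eq:span} together act by the functor
\begin{equation}\label{eq:operation}
  \Psi\colon\Mod^O(R,X)\to\Mod^O(R',Y),\qquad
  (\Psi M)(y)=R'(y)\wedge_{R(y)}\bigotimes_{z\in Z_y}M(fz),
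\end{equation}
where $\otimes$ is the smash product over $R(y)$. We call such functors
\emph{operations}. They include restriction along any homomorphism, extension
of scalars, the smash product over $R$, and the relative norms
$M\mapsto R\wedge_{N_H^GR}N_H^GM$.

\section{Cell Modules}\label{sec:cell}

\subsection{Products of Cells}

For an inner product space $V$ and a finite set $J$, put
\[
  D(V,J)=F_V\wedge I^J_+
  \qquad\text{and}\qquad
  \partial D(V,J)=F_V\wedge(\partial I^J)_+.
\]
The pushout product of the boundary inclusions for $(V,J)$ and $(V',J')$ is the
boundary inclusion for $(V\oplus V',J\sqcup J')$.

\begin{definition}\label{def:cell}
A \emph{cell structure} on $M\in\Mod^O(R,X)$ consists of a covering of
groupoids $E\to X$, whose fibers $E_x$ may be infinite, and for each $e\in E_x$
a height $h(e)\in\mathbb N$, an inner product space $V_e$, a finite set $J_e$
and a module map
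\[
  \chi_e\colon R(x)\wedge D(V_e,J_e)\to M(x),
\]
all functorial in $e\in E$. We impose the following condition for each object
$x\in X$.
\begin{itemize}
\item[($*$)] The $R(x)$-module $M(x)$ is the colimit of a sequence
$*=M_{-1}(x)\to M_0(x)\to\cdots$, where $M_n(x)$ is obtained from $M_{n-1}(x)$
by attaching the cells $e\in E_x$ of height $n$ along
$R(x)\wedge\partial D(V_e,J_e)$, with characteristic maps $\chi_e$.
\end{itemize}
We write $\Cell(R,X)\subseteq\Mod^O(R,X)$ for the full subcategory of
\emph{cell modules}, the modules that admit a cell structure.
\end{definition}

Condition ($*$) does not mention the morphisms of $X$. However, $M_n(x)$ is
the closed submodule covered by the cells of height at most $n$, so the
filtration and the attaching maps are automatically functorial in $x$. For
$X=BG$, an orbit of cells with stabilizer $H$ is attached along
\[
  R\wedge\bigl(G_+\wedge_H(F_V\wedge(\partial I^J\to I^J)_+)\bigr).
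\]
This is a cofibration, because $(I^J,\partial I^J)$ is an $H$-CW pair. Hence
cell modules are cofibrant. Conversely, the small object argument for the
generating cofibrations, run for $\omega$ steps, gives a functorial replacement
of any module by a cell module.

A \emph{subcomplex} $M'\subseteq M$ is given by a union $E'$ of components of
$E$ such that each cell of $E'$ is attached to the union of the lower cells of
$E'$. A cell structure or subcomplex is \emph{finite} if it has finitely many
cells. The usual compactness argument applies.

\begin{lemma}\label{lem:compact}
Every compact subset $C$ of a level of $M(x)$ lies in a finite subcomplex.
Hence every map from a finite cell module to $M$ lands in a finite subcomplex,
and each equivariant homotopy group of $M$ is the filtered colimit of those of
the finite subcomplexes.
\end{lemma}

\begin{proof}
The set $C$ lies in some $M_n$. We show by induction on $n$ that it lies in a
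finite subcomplex of $M_n$. The quotient $M_n(x)/M_{n-1}(x)$ is a wedge indexed
by the cells of height $n$. So $C$ is covered by the compact set
$C\cap M_{n-1}$ and finitely many such cells, whose attaching maps are adjoint
to maps defined on the compact spaces $\partial I^{J_e}$. By induction, one
finite subcomplex of $M_{n-1}$ contains $C\cap M_{n-1}$ and the images of these
attaching maps. Add to it the components of these cells in $E$, which are
finite because $X$ is. The remaining claims follow since cubes and spheres are
compact.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\Psi$ be an operation. A cell structure on $M$ induces one on $\Psi M$.
If $M'$ runs through the finite subcomplexes of $M$, then $\Psi M'$ runs
through a cofinal family of finite subcomplexes of $\Psi M$.
\end{lemma}

\begin{proof}
Index the cells of $(\Psi M)(y)$ by $\prod_{z\in Z_y}E_{fz}$, and assign to a
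tuple $(e_z)$ the data
\[
  \sum_zh(e_z),\qquad\bigoplus_zV_{e_z},\qquad\coprod_zJ_{e_z},\qquad
  R'(y)\wedge_{R(y)}\bigotimes_z\chi_{e_z}.
\]
These are functorial, so it remains to verify ($*$) at a single object $y$,
where no group action is involved. Extension of scalars preserves cell
attachments, and the empty product $R(y)$ is the single cell given by
$(0,\varnothing)$. After ordering $Z_y$, we are reduced by induction to a
product $M\otimes N$ of two cell modules over $R(y)$.

As $\otimes$ preserves colimits in each variable, $M\otimes N$ is the colimit
of the modules $P_n=\colim_{a+b\le n}M_a\otimes N_b$. The map $P_{n-1}\to P_n$
is a cobase change of the wedge, over $a+b=n$, of the pushout products of
$M_{a-1}\to M_a$ and $N_{b-1}\to N_b$. Each of these is a cobase change of the
wedge of the pushout products of the boundary inclusions of a cell of height
$a$ in $M$ and a cell of height $b$ in $N$. This proves ($*$).

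By construction, $\Psi M'$ is the subcomplex of those tuples whose entries all
lie in $M'$. Finitely many tuples involve only finitely many cells of $M$, and
these lie in a finite subcomplex by Lemma \ref{lem:compact}.
\end{proof}

\subsection{Homotopy Invariance}

Write $[P,N]$ for the set of morphisms in $\Mod^O(R,X)$ modulo homotopies
$P\wedge I_+\to N$. Let $\rho$ be the $X$-representation for which $\rho(x)$
has as orthonormal basis the morphisms with target $x$. This is a nonzero
multiple of the regular representation of the automorphism group of $x$. We put
\[
  \{P,N\}\coloneqq\colim_n\,[P\wedge T_{n\rho},N],
\]
with transition maps induced by
$T_{n\rho}\wedge\lambda_\rho\colon T_{(n+1)\rho}\to T_{n\rho}$.

\begin{lemma}\label{lem:stable-maps}
If $P$ is a finite cell module, then $\{P,-\}$ sends stable equivalences to
bijections.
\end{lemma}

\begin{proof}
We may assume $X=BG$. Let $QN$ be the mapping telescope of the sequence of
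$R$-modules $\Omega^{n\rho}\sh^{n\rho}N$. By (O2), the natural map $N\to QN$ is
a stable equivalence. For $H\le G$, an $H$-representation $V$ and $k\ge0$, we
have
\[
  \pi_k\bigl((QN)(V)^H\bigr)
  =\colim_n\,[S^k\wedge S^{n\rho},N(V\oplus n\rho)]^H
  =\pi_k^H(\sh^VN),
\]
since the multiples of $\rho$ exhaust a complete $H$-universe. On these groups,
the adjoint structure map $(QN)(V)\to\Omega^W(QN)(V\oplus W)$ agrees with
$\sh^VN\to\Omega^W\sh^W\sh^VN$. So (O2) shows that $QN$ is a
$G$-$\Omega$-spectrum.

Thus $P$ is cofibrant and $QN$ is a fibrant replacement of $N$, and $[P,QN]$ is
the set of maps from $P$ to $N$ in the homotopy category. Because $P$ is
finite, maps from $P$ or $P\wedge I_+$ to $QN$ factor through a finite stage of
the telescope. By adjunction we obtain $[P,QN]\cong\{P,N\}$, naturally in $N$.
\end{proof}

\begin{theorem}\label{thm:invariance}
Every operation $\Psi$ preserves stable equivalences between cell modules.
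\end{theorem}

\begin{proof}
Rearranging the factors in \eqref{eq:operation} gives a natural isomorphism
\[
  \Psi(P\wedge A)(y)\cong(\Psi P)(y)\wedge\bigwedge_{z\in Z_y}A(fz)
\]
for a module $P$ and an $X$-spectrum $A$. Taking $A=\Sigma^\infty I_+$ and
restricting along the diagonals $I\to I^{Z_y}$, we see that $\Psi$ preserves
homotopies. Taking $A=T_V$, we see that $\Psi(P\wedge\lambda_V)$ is identified
with $\Psi P\wedge\lambda_W$, where $W(y)=\bigoplus_{z\in Z_y}V(fz)$.

Let $w\colon M\to N$ be a stable equivalence of cell modules. Consider finite
subcomplexes $i\colon M'\to M$ and $j\colon N'\to N$ such that $w$ restricts to
$w'\colon M'\to N'$. We claim that there are $V=n\rho$ and
$g\colon N'\wedge T_V\to M$ with homotopies
\begin{equation}\label{eq:inverse}
  w\circ g\simeq j\wedge\lambda_V
  \qquad\text{and}\qquad
  g\circ(w'\wedge T_V)\simeq i\wedge\lambda_V.
\end{equation}
Indeed, $\{N',M\}\to\{N',N\}$ is surjective by Lemma \ref{lem:stable-maps},
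which provides $g$ and the first homotopy. It follows that the two sides of the
second relation become homotopic after composing with $w$. Since
$\{M',M\}\to\{M',N\}$ is injective, they are homotopic once we increase $n$.

Let $\pi$ denote one of the functors $P\mapsto\pi_k^H(P(y))$, with $y\in Y$ and
$H$ a subgroup of the automorphism group of $y$. By (O2) we can define
\[
  s\coloneqq\pi(\Psi g)\circ\pi(\Psi N'\wedge\lambda_W)^{-1}
  \colon\pi(\Psi N')\longrightarrow\pi(\Psi M).
\]
Applying $\pi\Psi$ to \eqref{eq:inverse} yields
\[
  \pi(\Psi w)\circ s=\pi(\Psi j)
  \qquad\text{and}\qquad
  s\circ\pi(\Psi w')=\pi(\Psi i).
\]
By Lemmas \ref{lem:compact} and \ref{lem:product}, we have
$\pi(\Psi M)=\colim_{M'}\pi(\Psi M')$, and likewise for $N$. Any class in
$\pi(\Psi N)$ thus comes from some $N'$, and the first equation, with $M'=*$,
shows that $\pi(\Psi w)$ is surjective. A class in the kernel of $\pi(\Psi w)$
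has the form $\pi(\Psi i)(a)$ for some $M'$. Choose $N'$ containing $w(M')$ and
so large that $\pi(\Psi w')(a)=0$. Then the second equation shows that the
class is zero.
\end{proof}

\section{Modules}\label{sec:mod}

We can now invert the stable equivalences. Let $\CAT$ be the category of large
categories.

\begin{construction}\label{con:M}
By Lemma \ref{lem:product} and Theorem \ref{thm:invariance}, all operations
preserve the full subcategories $\Cell(R,X)$ and their stable equivalences.
This applies in particular to the tensor product and the unit, which are the
operations for $X\sqcup X\to X$ and $\varnothing\to X$. Passing to full
subcategories and marking morphisms involve no further coherence data. So
$\Mod^O$ restricts to a functor $\Cell$ with values in commutative monoids in
marked categories, and (L1) gives
\[
  \cM_B\colon\Com_B\times\Span_B\to\CMon(\CAT),\qquad
  (R,X)\mapsto\Cell(R,X)[\text{stable equiv.}^{-1}].
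\]
This functor sends finite disjoint unions in $X$ to products. For
$u\colon B'\to B$, Lemma \ref{lem:borel}(3) provides an equivalence
\begin{equation}\label{eq:change}
  \cM_B(R,u_!X)\simeq\cM_{B'}(u^*R,X),
\end{equation}
natural in $R\in\Com_B$ and $X\in\Span_{B'}$.
\end{construction}

The values of $\cM_B$ are identified by the standard monadicity argument; compare
\cite[Proposition 5.29]{MNN}.

\begin{proposition}\label{prop:values}
Let $\varphi\colon BK\to B$ be an object of $\Span_B$.
\begin{enumerate}
\item There is a symmetric monoidal equivalence
$\cM_B(R,\varphi)\simeq\Mod_{\varphi^*R}(\Sp_K)$.
\item If $R\to R'$ restricts along $\varphi$ to a stable equivalence of
$K$-spectra, then $\cM_B(R,\varphi)\to\cM_B(R',\varphi)$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cM=\cM_B(R,\varphi)$ and drop $\varphi^*$ from the notation. Functorial
cell replacement shows that cell modules, cofibrant modules and all modules
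have the same localization. So $\cM$ is the symmetric monoidal category
presented by the model category of $R$-modules.

The forgetful functor on strict modules is lax symmetric monoidal and preserves
stable equivalences. By (L2) it descends to a lax symmetric monoidal functor
$U\colon\cM\to\Sp_K$ that sends the unit to the commutative algebra $R$. Hence
$U$ lifts to a lax symmetric monoidal functor
\[
  \widetilde U\colon\cM\simeq\Mod_{\mathbf 1}(\cM)\longrightarrow\Mod_R(\Sp_K)
\]
which preserves the unit. The functor $U$ is a conservative right adjoint. It
preserves colimits, because it is exact and preserves wedges. It is therefore
monadic, and $\cM$ is generated under colimits by the free modules $R\wedge A$
with $A$ cofibrant. For such $A$, the canonical map
$R\otimes A\to U(R\wedge A)$ is an equivalence by (O1). Thus $\widetilde U$
preserves free modules, and is an equivalence by \cite[4.7.3.16]{HA}. The
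structure map
$\widetilde UM\otimes_R\widetilde UN\to\widetilde U(M\otimes N)$ is an
equivalence on free modules, and both sides preserve colimits in each variable.
This proves (1).

The functor in (2) is left adjoint to restriction of scalars, which is
conservative and preserves colimits. On a free module, the unit of this
adjunction is $R\wedge A\to R'\wedge A$, a stable equivalence by (O1). So the
unit is always an equivalence, and (2) follows.
\end{proof}

\section{Global Picard Spectra}\label{sec:pic}

\begin{construction}
The functor $\pic$ preserves finite products. Composing it with $\cM_{BG}$ and
using Theorem \ref{thm:mackey}, we obtain
\[
  P_G\colon\Com_{BG}\longrightarrow\Fun^\times(\Span_{BG},\Sp)\simeq\Ggl G,
  \qquad R\mapsto\pic\cM_{BG}(R,-).
\]
For every $\varphi\colon K\to G$, Proposition \ref{prop:values}(1) gives
\begin{equation}\label{eq:fixed}
  P_G(R)^\varphi\simeq\pic\bigl(\Mod_{\varphi^*R}(\Sp_K)\bigr).
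\end{equation}
These spectra are small, since invertible modules are compact. For every
homomorphism $u\colon G'\to G$, we get from \eqref{eq:change} a natural
equivalence
\begin{equation}\label{eq:natural}
  u^*P_G\simeq P_{G'}\,u^*.
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider the functors
\[
  i^*P_G\colon\Com_{BG}\to\Sp_G
  \qquad\text{and}\qquad
  P_1\colon\Com_{B1}\to\Sp_\gl.
\]
Their fixed points are as claimed, by \eqref{eq:fixed} for the inclusions
$H\to G$ and for the projections $G\to1$, respectively. Fixed points detect
equivalences. So by Proposition \ref{prop:values}(2), the first functor inverts
stable equivalences of $G$-ring spectra and the second inverts global
equivalences. They therefore descend to
\[
  \pic_G\colon\UCom_G\to\Sp_G
  \qquad\text{and}\qquad
  \pic_\eq\colon\UCom_\gl\to\Sp_\gl.
\]
For an inclusion $u\colon H\to G$ and the projection $t\colon G\to1$, we
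combine \eqref{eq:res} and \eqref{eq:natural} to find
\[
  \res^G_H\,i^*P_G\simeq i^*u^*P_G\simeq i^*P_H\,u^*
  \qquad\text{and}\qquad
  \res_GP_1\simeq i^*t^*P_1\simeq i^*P_G\,t^*.
\]
Precomposition with a localization is fully faithful, so these descend to
natural equivalences $\res^G_H\pic_G\simeq\pic_H\res^G_H$ and
$\res_G\pic_\eq\simeq\pic_G\res_G$.
\end{proof}

\begin{remark}
By the same reasoning, $P_G$ inverts the $G$-global equivalences. It thus
defines $G$-global Picard spectra of ultra-commutative $G$-global ring spectra,
compatibly with restriction along any homomorphism. In all cases,
\eqref{eq:operation} shows that the Mackey functor has as restrictions the
derived restrictions of modules, and as transfers the derived relative norms.
\end{remark}

\begin{remark}
We have modeled ultra-commutative rings by orthogonal spectra, as in
\cite{Sch}. The constructions of \cite{Put} use commutative symmetric ring
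spectra with flat underlying spectrum. Geometric realization followed by
prolongation to orthogonal spectra is strong symmetric monoidal, commutes with
restriction of group actions, and is a left Quillen equivalence for the flat
equivariant model structures \cite[Section 7]{Hau}. It therefore preserves
stable and global equivalences between such rings and identifies their module
categories. Precomposing with it gives Theorem \ref{thm:A} in that model too.
\end{remark}

\end{document}
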